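\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,linkcolor=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nnn}{{\frac{n}{n-1}}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\lip}{\mathrm{Lip}_c}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the sharp Sobolev inequality]{A short proof of the sharp
Sobolev inequality on manifolds with bounded Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morpurgo, Nardulli and Qin showed that on a complete manifold with bounded Ricci
curvature and positive injectivity radius, the Sobolev inequality for $W^{1,p}$,
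$1\le p<n$, holds with the Euclidean constant in front of the gradient. We give a
short proof. We first reduce to $p=1$, by rearrangement and an explicit change of
the radial variable. We then obtain the case $p=1$ from Knothe's triangular map,
read in a Gram--Schmidt frame, and a partition of unity. The second constant that
results is independent of $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Throughout, $(M,g)$ is a smooth, connected, complete Riemannian manifold of
dimension $n\ge2$, with no boundary. For $1\le p<n$ we put $q=\frac{np}{n-p}$, and
$K(n,p)$ is the least constant such that $\|v\|_q\le K(n,p)\|\nabla v\|_p$ for all
$v\in W^{1,p}(\R^n)$. Our purpose is to give a short proof of the following result
of Morpurgo, Nardulli and Qin \cite[Theorem 1]{mnq}.

\begin{theorem}\label{thm}
Assume that, for some $K\ge0$,
\begin{equation}\label{ric}
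|\ric|\le K,\qquad \inj(M)>0.
\end{equation}
There is a constant $B$, depending only on $n$, $K$ and a positive lower bound for
$\inj(M)$, such that
\begin{equation}\label{main}
\|u\|_q\le K(n,p)\|\nabla u\|_p+B\|u\|_p
\end{equation}
for every $p\in[1,n)$ and every $u\in W^{1,p}(M)$.
\end{theorem}

The constants $K(n,p)$ were computed by Federer--Fleming \cite{ff} for $p=1$, and by
Aubin \cite{aubin} and Talenti \cite{talenti} for $p>1$. On no manifold can $K(n,p)$
be lowered in \eqref{main}; whether it is attained is a basic question of the AB
program, for which we refer to \cite{hebey-book}. For $p>1$, stronger forms of
\eqref{main} were proved by Hebey--Vaugon \cite{hv} ($p=2$) and Aubin--Li \cite{al},
assuming a positive injectivity radius and bounds on the curvature tensor and its
covariant derivative. On compact manifolds they were also proved by Druet
\cite{druet1}, who later settled the case $p=1$ there \cite{druet2}.

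When the Ricci curvature is only bounded below and $\inj(M)>0$, Hebey
\cite{hebey-ajm} used harmonic coordinates to reach $K(n,p)+\epsilon$, and
Morpurgo--Qin \cite{mq} proved the variant of \eqref{main} in which each term is
raised to a power $\alpha<1$. Impera, Rimoldi and Veronelli \cite{irv} have recently
derived $L^1$ Sobolev inequalities with a lower order term by the ABP method. Their
first constant is expressed through the volumes of balls of a fixed radius, and
does not give \eqref{main}.

The proof of Theorem \ref{thm} in \cite{mnq} starts from a local inequality for
$p=1$. This is established, following Druet \cite{druet3}, by a blowup analysis of
minimizers as $p\to1$, involving Moser iteration and barriers for the $p$-Laplacian.
It is then turned into a bound for the isoperimetric profile, by means of existence
theorems and diameter estimates for isoperimetric regions in $M$ and in its limits at
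infinity. Symmetrization and truncation complete the argument.

We keep from \cite{mnq} the use of harmonic charts, and the plan of passing from
$p=1$ to general $p$ through a weighted P\'olya--Szeg\H o inequality and a truncation.
We need no minimizers, no blowup and no isoperimetric regions. The only geometric
result we quote is Anderson's lower bound for the harmonic radius \cite{anderson},
which \cite{mnq} also uses. Two observations replace the rest.

The first concerns Gromov's proof \cite{gromov} of the Euclidean isoperimetric
inequality (see also \cite{be}). That proof applies the arithmetic--geometric mean
inequality to the divergence of Knothe's map $T$ \cite{knothe}, whose differential is
triangular. In a chart, the Gram--Schmidt process gives an orthonormal frame
$e_1,\dots,e_n$ which is triangular as well, with determinant $|g|^{-1/2}$. Hence the
same computation applies to the field $\sum T_ie_i$, with no loss in the leading
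constant. The only error comes from the functions $\dv e_i$, and these are bounded
as soon as the metric is Lipschitz. Since the resulting inequality has $p=1$, a
partition of unity makes it global at once.

The second is that the substitution $\rho=r/(1-ar)$ absorbs the weight in the
P\'olya--Szeg\H o inequality, at a cost of order $K(n,p)/q$. This ratio is bounded,
so a single $B$ serves for all $p$, as Theorem \ref{thm} asserts. (The constant
obtained in \cite[Theorem 3]{mnq} contains a multiple of $K(n,p)$, which is unbounded
as $p\to n$.)

Transport proofs of the sharp Euclidean inequalities for all $p$ are due to
Cordero-Erausquin, Nazaret and Villani \cite{cnv}. The closest precedent we know for
the first observation is in Kolesnikov's paper \cite{kol}, where Euclidean transport
in coordinates yields a weak form of the isoperimetric inequality of hyperbolic space.
Our derivation of the P\'olya--Szeg\H o inequality follows the method of
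symmetrization by truncation of Mart\'in, Milman and Pustylnik \cite{mmp}, which
builds on work of Maz'ya and Talenti.

\section{Preliminaries}\label{s2}

We write $d$ for the distance, $B(x,r)$ for open geodesic balls, and $\mu$ for the
Riemannian measure, so that $d\mu=\sqrt{|g|}\,d\xi$ in a chart, with
$|g|=\det(g_{ij})$. The volume of the unit ball of $\R^k$ is $B_k$, with $B_0=1$.
Constants depending only on $n$ are denoted by $C(n)$.

Let $\lip(M)$ be the space of compactly supported Lipschitz functions. Since $M$ is
complete, $C_c^\infty(M)$ is dense in $W^{1,p}(M)$ \cite[Chapter 3]{hebey-book}. By
Fatou's lemma, and after replacing $u$ with $|u|$, it therefore suffices to prove
\eqref{main} for $0\le u\in\lip(M)$.

About the Euclidean constants we use only that
\begin{equation}\label{knp}
K(n,1)=\frac1{nB_n^{1/n}},\qquad K(n,p)\le \frac{n-1}{n}\,q\,K(n,1).
\end{equation}
To get the second relation, apply the case $p=1$ to $|v|^{q(n-1)/n}$ and use
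H\"older's inequality.

A radial function on $\R^n$ will be identified with a function of the radius. Its
norms are always taken on $\R^n$, that is, with respect to $nB_nr^{n-1}dr$. The
\emph{Schwarz rearrangement} of $0\le u\in\lip(M)$ is the nonincreasing radial function
\[
f(r)=\inf\big\{t\ge0:\ \mu(\{u>t\})\le B_nr^n\big\},\qquad r>0.
\]
It is equimeasurable with $u$, so that $\|f\|_s=\|u\|_s$ for all $s\ge1$. Moreover
\begin{equation}\label{levels}
\mu(\{u>f(r)\})\le B_nr^n,\qquad\text{and}\qquad
\mu(\{u\ge f(r)\})\ge B_nr^n\quad\text{if } f(r)>0.
\end{equation}

\section{Sobolev inequalities: from $p=1$ to all $p$}\label{s3}

No curvature assumption is made in this section.

\begin{theorem}\label{one-to-p}
Suppose that, for some $b>0$,
\begin{equation}\label{L1}
nB_n^{1/n}\|u\|_\nnn\le\|\nabla u\|_1+b\|u\|_1,\qquad u\in\lip(M).
\end{equation}
Then \eqref{main} holds for all $p\in[1,n)$, with $B=\frac{4b}{n-1}B_n^{-1/n}$.
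\end{theorem}

We begin with the weighted P\'olya--Szeg\H o inequality.

\begin{lemma}\label{ps}
Assume \eqref{L1}. Let $f$ be the rearrangement of $0\le u\in\lip(M)$, and let
$0<R<n/b$. Then $f$ is Lipschitz on $(0,R]$, and for $1\le p<\infty$
\begin{equation}\label{ps1}
\int_0^R\Big(1-\frac{br}{n}\Big)^p|f'(r)|^p\,nB_nr^{n-1}dr\le\|\nabla u\|_p^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<r<s$, and suppose that $\delta=f(r)-f(s)>0$. Put
\[
w=\min\{(u-f(s))^+,\delta\}\in\lip(M),\qquad A=\{f(s)<u<f(r)\}.
\]
Almost everywhere, $\nabla w$ equals $\nabla u$ on $A$ and vanishes off $A$. By
\eqref{levels},
\[
\|w\|_\nnn\ge\delta\,(B_nr^n)^{\frac{n-1}n},\qquad \|w\|_1\le\delta B_ns^n,\qquad
\mu(A)\le B_n(s^n-r^n).
\]
So \eqref{L1}, applied to $w$, gives
\begin{equation}\label{trunc}
\big(f(r)-f(s)\big)\,B_n\,(nr^{n-1}-bs^n)\le\int_A|\nabla u|\,d\mu ,
\end{equation}
which is also true, trivially, when $\delta=0$.

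The right side of \eqref{trunc} is at most $\|\nabla u\|_\infty B_n(s^n-r^n)$. Hence
$f$ is locally Lipschitz on $(0,n/b)$, and $(1-br/n)|f'(r)|\le\|\nabla u\|_\infty$ for
a.e.\ $r$ in this interval. Thus $f$ is Lipschitz on $(0,R]$.

Next consider the nondecreasing function $E(r)=\int_{\{u>f(r)\}}|\nabla u|^pd\mu$. By
H\"older's inequality, the right side of \eqref{trunc} is also at most
\[
\big(B_n(s^n-r^n)\big)^{1-\frac1p}\big(E(s)-E(r)\big)^{\frac1p}.
\]
Divide by $s-r$, let $s\downarrow r$, and raise to the power $p$. This shows that the
integrand in \eqref{ps1} is at most $E'(r)$ for a.e.\ $r\in(0,R)$. Since
$\int_0^RE'\le E(R)\le\|\nabla u\|_p^p$, we obtain \eqref{ps1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one-to-p}]
Let $f$ be the rearrangement of $0\le u\in\lip(M)$, and set
\[
a=\frac b{n-1},\qquad R=\frac1{2a}<\frac nb,\qquad \theta(r)=1-ar .
\]
On $[0,R]$ we have $\frac12\le\theta\le1$ and, by Bernoulli's inequality,
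$\theta^{1-\frac1n}\le1-br/n$. Write
\[
f=h+\min\{f,f(R)\},\qquad h=(f-f(R))^+ .
\]
Since $f$ is nonincreasing, $f(R)^pB_nR^n\le\|u\|_p^p$. As $\frac1p-\frac1q=\frac1n$,
it follows that
\begin{equation}\label{tail}
\|\min\{f,f(R)\}\|_q\le f(R)^{1-\frac pq}\|u\|_p^{\frac pq}
\le(B_nR^n)^{-\frac1n}\|u\|_p=2aB_n^{-1/n}\|u\|_p .
\end{equation}

The function $h$ vanishes for $r\ge R$, and $0\le h\le f$. By Lemma \ref{ps}, it is
Lipschitz and
\begin{equation}\label{hgrad}
\|\theta^{1-\frac1n}h'\|_p\le\|\nabla u\|_p
\end{equation}
(here and below, integrals in $r$ extend over $(0,R)$). The substitution
$\rho=r/\theta(r)$ maps $(0,R)$ onto $(0,2R)$, with
\[
d\rho=\theta^{-2}dr,\qquad \rho^{n-1}d\rho=\theta^{-n-1}r^{n-1}dr .
\]
Define a radial function $v\in\lip(\R^n)$ by
\[
v(\rho)=\theta(r)^\kappa h(r),\qquad \kappa=\frac{n+1}q,
\]
for $\rho\le 2R$, and by $v(\rho)=0$ for $\rho>2R$. The choice of $\kappa$ gives
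$\|v\|_q=\|h\|_q$. Furthermore,
\[
\frac{dv}{d\rho}=\theta^{2+\kappa}\Big(h'-\frac{\kappa a}{\theta}\,h\Big),\qquad
2+\kappa-\frac{n+1}p=1-\frac1n .
\]
Therefore, by \eqref{hgrad},
\[
\|\nabla v\|_p=\big\|\theta^{1-\frac1n}h'-\kappa a\,\theta^{-\frac1n}h\big\|_p
\le\|\nabla u\|_p+2\kappa a\|u\|_p .
\]
By \eqref{knp}, $\kappa K(n,p)\le(1-n^{-2})B_n^{-1/n}\le B_n^{-1/n}$. The Euclidean
inequality for $v$ now yields
\[
\|h\|_q=\|v\|_q\le K(n,p)\|\nabla u\|_p+2aB_n^{-1/n}\|u\|_p .
\]
Adding \eqref{tail}, and recalling that $\|u\|_q=\|f\|_q$, we get \eqref{main} with
$B=4aB_n^{-1/n}$.
\end{proof}

\section{The local inequality for $p=1$}\label{s4}

Hypothesis \eqref{ric} enters only through the following result.

\begin{prop}[Anderson \cite{anderson}; see also {\cite[Theorem 6]{hh}}]\label{charts}
Assume \eqref{ric}. There is $r_H>0$, depending only on $n$, $K$ and a positive lower
bound for $\inj(M)$, such that every ball $B(x,r_H)$ carries a smooth (harmonic) chart
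$\Phi_x$, with $\Phi_x(x)=0$, in which
\begin{equation}\label{H}
\tfrac14\delta_{ij}\le g_{ij}\le4\delta_{ij}\ \text{ as bilinear forms},\qquad
|\partial_kg_{ij}|\le3r_H^{-1}.
\end{equation}
\end{prop}

In such a chart the Riemannian and Euclidean lengths of a curve differ by a factor of
at most $2$. Since $M$ is complete, the image of $\Phi_x$ contains $\{|\xi|<r_H/2\}$.
Also, $\Phi_x$ maps $B(x,r)$ into $\{|\xi|<2r\}$ for $r\le r_H$. We fix
\[
\ell=\frac{r_H}{4\sqrt n},\qquad Q=(-\ell,\ell)^n,\qquad r_0=\frac\ell4 .
\]
Then $\overline Q$ lies in the image of $\Phi_x$, and $\Phi_x(B(x,r_0))$ has compact
closure in $Q$.

Call a map $T=(T_1,\dots,T_n)$ \emph{triangular} if it is $C^1$, each $T_i$ depends
only on $\xi_1,\dots,\xi_i$, and $\partial_iT_i>0$. We recall Knothe's construction
\cite{knothe}.

\begin{lemma}\label{knothe}
Let $F\in C^1(\overline Q)$ be positive, with $\int_QF\,d\xi=B_n$. There is a
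triangular map $T:Q\to\R^n$ such that $|T|<1$ and $\prod_i\partial_iT_i=F$.
\end{lemma}

\begin{proof}
Extend $F$ by zero, and let $F_i(\xi_1,\dots,\xi_i)$ be its integral in the remaining
variables, so that $F_0=B_n$ and $F_n=F$. The formulas
\[
S_i(\xi)=\frac1{F_{i-1}(\xi_1,\dots,\xi_{i-1})}
\int_{-\infty}^{\xi_i}F_i(\xi_1,\dots,\xi_{i-1},t)\,dt
\]
define a triangular map $S:Q\to(0,1)^n$ with $\partial_iS_i=F_i/F_{i-1}$. Hence
$\det DS=F/B_n$. With the indicator function of the open unit ball in place of $F$,
the same formulas give
\[
\widetilde S_i(y)=\frac{B_{n-i}}{B_{n-i+1}}\int_{-1}^{y_i/\sigma_i}
(1-t^2)^{\frac{n-i}2}dt,\qquad \sigma_i=(1-y_1^2-\dots-y_{i-1}^2)^{\frac12}.
\]
This is a smooth triangular diffeomorphism of the ball onto $(0,1)^n$, with
$\det D\widetilde S=1/B_n$. Inverses and compositions of such maps are triangular, so
$T=\widetilde S^{-1}\circ S$ has the required properties.
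\end{proof}

\begin{theorem}\label{local}
Assume \eqref{ric}. There is $b_0=C(n)r_H^{-1}$ such that, whenever $x\in M$ and
$u\in\lip(M)$ vanishes outside $B(x,r_0)$,
\begin{equation}\label{loc}
nB_n^{1/n}\|u\|_\nnn\le\|\nabla u\|_1+b_0\|u\|_1 .
\end{equation}
\end{theorem}

\begin{proof}
We work in the chart $\Phi_x$. After mollifying, we may suppose that
$u\in C_c^\infty(Q)$ and $u\not\equiv0$.

Apply the Gram--Schmidt process for $g$ to $\partial_n,\partial_{n-1},\dots,\partial_1$,
in this order. This produces an orthonormal frame
\[
e_i=\sum_{k\ge i}a_{ik}\partial_k,\qquad a_{ii}>0,\qquad \prod_ia_{ii}=|g|^{-\frac12},
\]
where the last identity follows by taking determinants in $g(e_i,e_j)=\delta_{ij}$.
The $a_{ik}$ are universal smooth functions of the positive definite matrix $(g_{ij})$,
which by \eqref{H} stays in a fixed compact set of such matrices. Since
$\dv e_i=|g|^{-1/2}\sum_k\partial_k(|g|^{1/2}a_{ik})$, the chain rule and \eqref{H} give
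\begin{equation}\label{dive}
\sum_i|\dv e_i|\le C(n)r_H^{-1}=:b_0 .
\end{equation}

Suppose first that $\int|u|^\nnn d\mu<B_n$. Choose $\epsilon>0$ so that the positive
$C^1$ function
\[
F=|u|^\nnn\sqrt{|g|}+\epsilon
\]
has integral $B_n$ over $Q$. Let $T$ be the map of Lemma \ref{knothe}, and put
\[
X=\sum_iT_i\,e_i,\qquad\text{so that}\qquad |X|_g=|T|<1 .
\]
The field $e_i$ involves only $\partial_i,\dots,\partial_n$, while $T_i$ depends only
on $\xi_1,\dots,\xi_i$. Hence $e_i(T_i)=a_{ii}\partial_iT_i>0$. By the
arithmetic--geometric mean inequality and \eqref{dive},
\[
\dv X=\sum_ia_{ii}\partial_iT_i+\sum_iT_i\dv e_i
\ \ge\ n\Big(\frac F{\sqrt{|g|}}\Big)^{\frac1n}-b_0
\ \ge\ n|u|^{\frac1{n-1}}-b_0 .
\]
Multiply by $|u|$ and integrate by parts. Since $|X|_g<1$, we get
\begin{equation}\label{pre}
n\int|u|^\nnn d\mu\le\|\nabla u\|_1+b_0\|u\|_1 .
\end{equation}

For general $u$, apply \eqref{pre} to $\lambda u$, with
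$0<\lambda<B_n^{\frac{n-1}n}/\|u\|_\nnn$, and divide by $\lambda$:
\[
n\big(\lambda\|u\|_\nnn\big)^{\frac1{n-1}}\|u\|_\nnn\le\|\nabla u\|_1+b_0\|u\|_1 .
\]
Letting $\lambda$ increase to its upper limit gives \eqref{loc}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s5}

By Theorem \ref{one-to-p}, it remains to deduce \eqref{L1} from Theorem \ref{local}.
We use a standard partition of unity.

Let $\{x_j\}$ be a maximal subset of $M$ with mutual distances at least $r_0/2$. The
points $x_j$ that lie in a given ball $B(y,r_0)$ are sent by $\Phi_y$ to points of the
convex set $Q$. By \eqref{H}, these are at Euclidean distance at least $r_0/4=\ell/16$
from one another. So their number is at most some $N=N(n)$. Define
\[
\psi_j=\big(r_0-d(\cdot,x_j)\big)^+,\qquad \psi=\sum_j\psi_j,\qquad
\eta_j=\frac{\psi_j}{\psi}.
\]
The sum is locally finite, $\psi\ge r_0/2$ by maximality, and
$\sum_j|\nabla\psi_j|\le N$ almost everywhere. Thus $\eta_j\ge0$ belongs to $\lip(M)$
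and vanishes outside $B(x_j,r_0)$, and
\[
\sum_j\eta_j=1,\qquad \sum_j|\nabla\eta_j|\le\frac{2N}{\psi}\le\frac{4N}{r_0}
\quad\text{a.e.}
\]
For $u\in\lip(M)$, the triangle inequality and Theorem \ref{local} give
\begin{align*}
nB_n^{1/n}\|u\|_\nnn&\le\sum_jnB_n^{1/n}\|\eta_ju\|_\nnn
\le\sum_j\big(\|\nabla(\eta_ju)\|_1+b_0\|\eta_ju\|_1\big)\\
&\le\|\nabla u\|_1+\Big(b_0+\frac{4N}{r_0}\Big)\|u\|_1 .
\end{align*}
This is \eqref{L1} with $b=C(n)r_H^{-1}$. Hence \eqref{main} holds for all
$p\in[1,n)$, with $B=C(n)r_H^{-1}$. \qed

\begin{rk}
The proof applies to every complete manifold, compact or not, that has charts of a
uniform radius satisfying \eqref{H}. Their harmonicity plays no role.
\end{rk}

\begin{rk}
Applying \eqref{L1} to Lipschitz approximations of an indicator function gives
\[
\mathrm{Per}(\Omega)\ge nB_n^{1/n}\mu(\Omega)^{\frac{n-1}n}-b\,\mu(\Omega)
\]
for every bounded smooth domain $\Omega\subseteq M$. So the isoperimetric estimate of
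\cite[Theorem 5]{mnq}, an intermediate step in that paper, is here a by-product.
\end{rk}

\end{document}
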